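# Absence of a low-frequency mobility edge in the mean-field model of jammed soft spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field model of jammed soft spheres in which the contact network is a sparse random graph and each contact carries a random unit vector in $d$ dimensions. In the hyperstatic regime, the modes near the lower band edge have been predicted to be localized. We prove that no such localized band exists. For every $d\ge2$, on regular and shifted Poisson networks with any average coordination $\bar z>2d$, the limiting spectrum is purely absolutely continuous in an interval $0\le\omega<\omega_0$. The mean inverse participation ratio in any fixed window of this interval vanishes as the system grows. The cause is force balance, which makes the elastic response decay slowly enough for distant soft spots to resonate. We also show that, as $\omega\to0$, the modes concentrate on a vanishing fraction of the particles. They are therefore quasi-localized, although the model has no phonons.

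## I. Introduction

Packings of soft spheres have an excess of low-frequency vibrational modes, controlled by the distance of the average coordination $\bar z$ from Maxwell's value $2d$ [1,2]. The softest of these modes have a core of a few particles. They are called quasi-localized because they hybridize with phonons [3,4]. It is natural to ask whether they would be truly localized in a solid without phonons.

Parisi [5] introduced a model in which this question can be posed precisely. The contact network is a random regular graph and the contact directions are independent. Benetti, Parisi, Pietracaprina and Sicuro [6] extended it to fluctuating coordination and studied it by the cavity method and exact diagonalization. One of their main conclusions, anticipated in Ref. [5], is that for $\bar z>2d$ there is a low-frequency mobility edge, below which the modes are localized. For $d=3$ and $\bar z=7$ they placed it at $\omega\approx0.1$. Other work has treated the density of states of such models [7,8]. Peled [9], adapting the method of Ref. [10], has counted the zero modes of generic frameworks on random graphs. To our knowledge, the spectral type at the lower edge has not been determined.

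On a tree, a small density of states does not imply localization. Aizenman and Warzel [11] showed for the Anderson model that rare resonances produce absolutely continuous spectrum when the Green function decays too slowly to be absolutely summable. This can happen even in Lifshitz tails. Mobility edges have since been established at large degree [12], and random products in $SL_2(\mathbb R)$ have been used to study percolation and Galton–Watson trees [13]. The theorems of Ref. [11] require an independent on-site potential with a bounded density. That potential creates the resonances, bounds the Green function, and excludes singular spectrum by spectral averaging. A spring network has no such potential.

Here we prove that the predicted localized band is absent in every hyperstatic ensemble of Refs. [5,6]. The resonance mechanism is that of Ref. [11]. We trigger it by force balance: a force passing through non-collinear contacts splits into forces whose moduli have a larger sum. We then replace each use of the on-site potential by an argument based on the contact directions.

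Section II defines the model and the transfer matrices. Section III states and proves the results, using estimates derived in the Appendices. Section IV compares them with the numerical evidence.

## II. Model and methods

Let $d\ge2$. Each edge of a random graph on $N$ vertices carries an independent, uniformly distributed unit vector $\mathbf x_{ij}\in\mathbb R^d$. The Hessian $M$ is defined by

$$\langle u,Mu\rangle=\sum_{(i,j)}|\mathbf x_{ij}\cdot(u_i-u_j)|^2 ,\tag{1}$$

and its eigenvalues are $\lambda=\omega^2$.

The coordination $z$ has law $p_j$ and mean $\bar z$. We assume that the graph converges locally, in probability, to the Galton–Watson tree $\mathcal T$, as the configuration model does. In $\mathcal T$ the root $o$ has $z$ neighbors and every other vertex has $K$ children, with $\Pr(K=j-1)=jp_j/\bar z$.

Throughout, $z\ge d+1$ has a finite exponential moment and satisfies

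$$\mathbb E\big(d-\mathrm{Bin}(z,q)\big)_+<\frac{\bar z}{2}(1-q)^2\quad(0\le q<1),\qquad \kappa:=d\Pr(K=d)<1. \tag{2}$$

At $q=0$ this is Maxwell's condition. In the ensemble $\mathcal G_{z_0,\bar\zeta}$ of Ref. [6], $z$ equals $z_0\ge d+1$ plus a Poisson variable of mean $\bar\zeta\ge0$. The following is proved in Appendix A.

**Lemma 1.** *Every ensemble $\mathcal G_{z_0,\bar\zeta}$ with $\bar z>2d$ satisfies Eq. (2).*

By the Borel–Cantelli lemma, the degrees within distance $n$ of $o$ are almost surely $O(n)$. Hence $\|M^nu\|\le(\mathrm{const}\cdot n)^n$ for finitely supported $u$. By Nelson's analytic vector theorem [14], $M$ is essentially self-adjoint on $\mathcal T$ and on its subtrees, and the local spectral measures are determined by their moments. Since $\mathcal T$ is unimodular, a property that holds almost surely at the root holds almost surely at every vertex [15].

We rotate the frame at each vertex by an independent Haar-distributed orthogonal matrix. On a tree this makes the directions seen at the two ends of each bond independent and uniform. The bond between a vertex $v$ and its child $w$ then has energy $|y_w\cdot u_v-x_w\cdot u_w|^2$, with all the $x_w$ and $y_w$ independent.

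### A. The cavity equations

Let $\xi=\lambda+i\varepsilon$ lie in the upper half-plane $\mathbb C_+$, or be real and negative. Let $g_v$ be the matrix element of $(M_v-\xi)^{-1}$ in direction $x_v$ at $v$, where $M_v$ is the Hessian of the subtree below $v$. The Schur complement formula gives the cavity equations [5,6,16]

$$k_v=\frac1{1+g_v},\qquad g_v=x_v^TA_v^{-1}x_v,\qquad A_v=\sum_w k_w\,y_wy_w^T-\xi . \tag{3}$$

Sums over $w$ run over the children of $v$. The field $k_v$ is the stiffness of the subtree together with the bond above it. The $k_w$ are independent, have a common law $\nu_\xi$, and are independent of the directions at $v$. For $\xi\in\mathbb C_+$ they lie in the lower half-plane. The root block of $(M-\xi)^{-1}$ is $G=A_o^{-1}$.

### B. Transfer matrices

Consider a branch, that is, a subtree with top vertex $0$, and drive the bond above $0$ with amplitude $a_0=1$. Define recursively the forces $f_v=k_va_v$, the displacements $u_v=f_vA_v^{-1}x_v$, and the amplitudes $a_w=y_w\cdot u_v$. Then

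$$f_vx_v=\sum_wf_wy_w-\xi u_v,\qquad a_v=f_v+x_v\cdot u_v. \tag{4}$$

The first equation is force balance. Together the two give

$$\bar f_va_v=|f_v|^2+\sum_w\bar f_wa_w-\bar\xi\,|u_v|^2. \tag{5}$$

Put $\psi_v=(f_v,a_v)^T$ and $h_v=h(k_v)$, where $h(k)=-\operatorname{Im}k/(1+|k|^2)$. The imaginary part of Eq. (5) is the balance of energy current. It implies

$$h_v|\psi_v|^2\ge\sum_wh_w|\psi_w|^2. \tag{6}$$

Fix a child $w$ of $v$ and write $x=x_v$, $y=y_w$. Let $C=A_v-k_wyy^T$, which contains only the *side fields* $k_{w'}$, $w'\ne w$. Set $\gamma_{xy}=x^TC^{-1}y$, and similarly $\gamma_{xx}$ and $\gamma_{yy}$. Solving $Cu_v-f_vx=-f_wy$ and $y\cdot u_v=a_w$ gives

$$\psi_v=T_w\psi_w,\qquad T_w=\frac1{\gamma_{xy}}\begin{pmatrix}\gamma_{yy}&1\\(1+\gamma_{xx})\gamma_{yy}-\gamma_{xy}^2&1+\gamma_{xx}\end{pmatrix},\qquad\det T_w=1. \tag{7}$$

The linear system has determinant $y^T\operatorname{adj}(C)\,x$, and $T_w$ is analytic wherever this is nonzero. For given finite side fields, this holds for almost all directions in two cases:

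- If $\xi\neq0$, because parallel side directions give $\operatorname{rank}C\ge d-1$.
- If $\xi=0$ and the side fields are positive, because $K-1\ge d-1$. In this case $C\ge0$, and by the Cauchy–Schwarz inequality $\pm T_w$ has nonnegative entries for one choice of sign.

For side fields drawn independently from a law $\nu$, define the measure

$$\mathsf m_{\xi,\nu}(\cdot)=\mathbb E\sum_{w=1}^K\mathbf 1(T_w\in\cdot).$$

It has mass $\mathbb EK$. By almost sure continuity of $T_w$, it is weakly continuous in $(\xi,\nu)$ at any pair covered by the two cases above.

For $w$ in generation $n$ of the branch, $\psi_0=\Pi_w\psi_w$, where $\Pi_w$ is the product of the transfer matrices along the path. Its factors depend on disjoint sets of variables, and it is independent of $k_w$. Hence, with $*$ denoting convolution on the matrix group,

$$\mathbb E\sum_{|w|=n}F(\Pi_w,k_w)=\iint F\;d\mathsf m_{\xi,\nu_\xi}^{*n}\,d\nu_\xi. \tag{8}$$

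### C. Localization indicators

Let $\mu_v$ be the trace of the spectral measure of $M$ at $v$. Thus $\operatorname{tr}G=\int\mu_o(dt)/(t-\xi)$. On $\mathcal T$, localization in an interval means that these measures are pure point there.

On a finite graph we choose any orthonormal eigenbasis $u^{(l)}$, with eigenvalues $\lambda_l$. As in Ref. [6], the inverse participation ratio is $Y_l=\sum_i|u^{(l)}_i|^4$. It stays of order one for a localized mode.

## III. Results

**Theorem 1.** *Under Eq. (2), there is a nonrandom $\omega_0>0$ with the following properties.*

*(a) Almost surely, the spectrum of $M$ on $\mathcal T$ is purely absolutely continuous in $[0,\omega_0^2)$. Every $\mu_v$ has a strictly positive density almost everywhere in this interval.*

*(b) Let $I\subset[0,\omega_0^2)$ be a compact interval of positive length, and let $n_I$ be the number of eigenvalues of the finite graph in $I$. As $N\to\infty$, in probability,*

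$$\frac{n_I}{N}\to\mathbb E\mu_o(I)>0,\qquad\frac1{n_I}\sum_{\lambda_l\in I}Y_l\to0.$$

The modes are nevertheless far from uniform.

**Theorem 2.** *There are sets of sites $S_\omega\subset\mathcal T$, defined without reference to the root, with $\Pr(o\in S_\omega)\to0$ as $\omega\to0$. Almost surely, every unit vector $u$ in the spectral subspace of $[0,\omega^2]$ satisfies $\sum_{v\notin S_\omega}|u_v|^2\le\omega$.*

### A. The static response

As $s\downarrow0$, the field $k_v(-s)$ decreases to a limit $k_v^0$. Call its law $\nu_0$. The next two statements are proved in Appendices A and B.

**Lemma 2.** *Almost surely $0<k^0_v<1$. The law $\nu_0$ is the only solution of Eq. (3) at $\xi=0$ that is carried by $(0,\infty)$.*

**Proposition 3.** *$\nu_\xi\to\nu_0$ weakly as $\xi\to0$ in $\mathbb C_+$, with no restriction on the direction of approach.*

The second statement covers tangential approach, along which $\xi$ stays arbitrarily close to the spectrum. Write $\mathsf m_0=\mathsf m_{0,\nu_0}$.

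**Proposition 4.** *$\int\|\Pi\|^{-1}d\mathsf m_0^{*n}\to\infty$ as $n\to\infty$.*

*Proof.* Let $c_v=\max_w|x_v\cdot y_w|$. Since $d\ge2$, we have $c_v<1$ almost surely. Projecting the static force balance on $x_v$ gives $|f_v|\le c_v\sum_w|f_w|$. Iterating,

$$|f_0|\le\Big(\max_{|w|=n}\prod_{v\prec w}c_v\Big)\sum_{|w|=n}|f_w|,$$

where $v\prec w$ runs over the strict ancestors of $w$.

By dominated convergence, $\mathbb E[Kc_v^b]<1$ for large $b$. Since $\mathbb E\sum_{|w|=n}\prod_{v\prec w}c_v^b=(\mathbb E[Kc_v^b])^n$ is summable, the maximum tends to zero almost surely. Therefore $\sum_{|w|=n}|f_w|\to\infty$.

The entries of $\Pi_w$ share a sign. So do $f_w$ and $a_w$, and $|a_w|\ge|f_w|$. It follows that $|\psi_0|\ge\|\Pi_w\|\,|f_w|$. Thus $\sum_{|w|=n}\|\Pi_w\|^{-1}\to\infty$ almost surely, and Fatou's lemma with Eq. (8) gives the claim. ∎

### B. Resonances

In a localized phase the cavity fields become real as $\varepsilon\to0$ [16]. We now exclude this. We need the following lemma, proved in Appendix C.

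**Lemma 5.** *Let $0<\lambda\le1/2$, and let $\nu$ be a law on $\mathbb R$ with $\nu((\lambda,\infty))>0$. For some $r$, the measure $\mathsf m_{\lambda,\nu}^{*r}$ dominates a positive multiple of Haar measure on $\{B\in SL_2(\mathbb R):\|B\|\le4\}$.*

**Proposition 6.** *Let $\lambda$ and $\nu$ be as in Lemma 5, and suppose that*

$$\int\|\Pi\|^{-1}d\mathsf m_{\lambda,\nu}^{*n}>1\quad\text{for some }n. \tag{9}$$

*Then $\nu$ is not the weak limit of $\nu_{\xi_j}$ for any sequence $\xi_j\to\lambda$ in $\mathbb C_+$.*

*Proof.* Write $\mathsf m=\mathsf m_{\lambda,\nu}$. We first show that many paths amplify the current.

The norm is submultiplicative, so Eq. (9) implies $\int\|\Pi\|^{-1}d\mathsf m^{*nl}\to\infty$ as $l\to\infty$. Let $\psi$ be a real unit vector. Under Haar measure on $\{\|B\|\le4\}$, the law of $B\psi$ is rotation invariant and does not depend on $\psi$. It gives positive weight to $|B\psi|<1/2$. Any $\Pi\in SL_2(\mathbb R)$ maps a fraction at least $2/(\pi\|\Pi\|)$ of the unit circle to vectors of length at most $\sqrt2$. By Lemma 5,

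$$\inf_\psi\mathsf m^{*(nl+r)}\{|\Pi\psi|<1\}\ge\mathrm{const}\int\|\Pi\|^{-1}d\mathsf m^{*nl}.$$

Fix $L=nl+r$ so that the left side exceeds $2$.

Suppose now that $\nu_{\xi_j}\to\nu$. Then $\mathsf m_j:=\mathsf m_{\xi_j,\nu_{\xi_j}}\to\mathsf m$. Put $\psi(k)=(k,1)^T/\sqrt{1+|k|^2}$. As $h(k)\to0$, every limit of $\psi(k)$ is a real unit vector up to a phase. By compactness and the portmanteau theorem, there is $\epsilon>0$ such that, for all large $j$,

$$\mathsf m_j^{*L}\{|\Pi\psi(k)|<1\}\ge2\quad\text{whenever }0\le h(k)\le\epsilon. \tag{10}$$

Let $b$ be the second moment of the size of generation $L$, and put $\delta=1/(2b)$. At $\xi_j$ we have $h>0$, so there is $\tau>0$ with $\Pr(h>\tau)\le\delta\le\Pr(h\ge\tau)$. Mark each vertex $w$ of generation $L$ if $h_w>\tau$. If $h_w=\tau$, use an independent coin, so that the marking probability is exactly $\delta$. Given the first $L$ generations, the marks are independent.

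Let $Z$ count the marked vertices with $|\Pi_w\psi(k_w)|<1$. Equations (8) and (10) give

$$\mathbb EZ\ge2\delta-2\Pr(h>\epsilon)=2\delta-o(1),\qquad\mathbb E[Z(Z-1)]\le b\delta^2=\delta/2.$$

By Eq. (6), $h_0\ge h_w/|\Pi_w\psi(k_w)|^2$. So $Z\ge1$ forces $h_0>\tau$. Since $h_0$ has the same law as $h_w$,

$$\delta\ge\Pr(Z\ge1)\ge\mathbb EZ-\mathbb E[Z(Z-1)]\ge\tfrac32\delta-o(1),$$

which is a contradiction. ∎

**Corollary 7.** *There is $\lambda_0\in(0,1/2]$ such that, if $\xi_j\to\lambda\in(0,\lambda_0)$ in $\mathbb C_+$, no weak limit of $\nu_{\xi_j}$ is carried by $\mathbb R$.*

*Proof.* Otherwise there are real limit laws $\nu^{(i)}$ at positive energies $\lambda^{(i)}\to0$. By Proposition 3, $\nu^{(i)}\to\nu_0$. Hence $\nu^{(i)}((\lambda^{(i)},\infty))\to1$ and $\mathsf m_{\lambda^{(i)},\nu^{(i)}}\to\mathsf m_0$. The function $\|\Pi\|^{-1}$ is bounded and continuous, so Proposition 4 gives Eq. (9) for large $i$. This contradicts Proposition 6. ∎

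We take $\omega_0=\sqrt{\lambda_0}$.

### C. Absence of singular spectrum

Fix a compact interval $I\subset(0,\lambda_0)$, and let $\mathcal D=\{\lambda+i\varepsilon:\lambda\in I,\ 0<\varepsilon\le1\}$.

*A geometric bound.* Let $\sigma_v\in(0,1]$ be the smallest absolute determinant of $d$ of the directions at $v$. Let $S$ be the set of all children if $K=d$. If $K>d$, let it be all children but any one. Put $s=\sum_{w\in S}|\psi_w|$.

Cramer's rule gives $|u_v|\le s/\sigma_v$. Project Eq. (4) orthogonally to the omitted direction, if there is one. The projection of $x_v$ has length at least $\sigma_v$, and $|\xi|\le2$, so $|f_v|\le3s/\sigma_v^2$ and $|a_v|\le4s/\sigma_v^2$. Thus $|\psi_v|^2\le\Lambda_v\sum_{w\in S}|\psi_w|^2$, with $\Lambda_v=25K\sigma_v^{-4}$. Combining this with Eq. (6),

$$h_v<t\ \Longrightarrow\ \begin{cases}\text{at least one child has }h_w<\Lambda_vt,&K=d,\\ \text{at least two children have }h_w<\Lambda_vt,&K>d.\end{cases} \tag{11}$$

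At the root, apply a force $F$ and set $u_o=GF$. The current balance gives $\sum_wh_w|\psi_w|^2\le|F||u_o|$. Also $|u_o|^2\le\Lambda_o\sum_w|\psi_w|^2$, with $z$ in place of $K$. Hence

$$\|G\|\le\Lambda_o/\min_wh_w. \tag{12}$$

In Appendix D we deduce the following from Corollary 7 and Eq. (11).

**Lemma 8.** *There are $\beta,t_1>0$ such that $\Pr(h<t)\le(t/t_1)^\beta$ for all $t>0$ and $\xi\in\mathcal D$.*

*Proof of Theorem 1(a).* Choose $r$ with $2^r\beta>2$. Along each ray from $o$, stop at the first vertex that has $r$ strict ancestors with $K>d$, not counting $o$. Vertices with $K=d$ form subcritical clusters, because $\kappa<1$. The set $\partial$ of stopping vertices is therefore almost surely finite.

Let $\mathcal F$ be generated by the degrees and directions at the vertices strictly above $\partial$, and let $\Lambda^*$ be the product of their $\Lambda_v$. Given $\mathcal F$, the fields on $\partial$ are independent with law $\nu_\xi$.

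By Eqs. (11) and (12), $\|G\|>t$ requires at least $2^r$ vertices of $\partial$ to have $h<\Lambda^*/t$. Consequently

$$\Pr(\|G\|>t\mid\mathcal F)\le|\partial|^{2^r}\Big(\frac{\Lambda^*}{t_1t}\Big)^{2^r\beta},$$

and $\sup_{\xi\in\mathcal D}\mathbb E[\|G\|^2\mid\mathcal F]<\infty$ almost surely. Fatou's lemma gives

$$\liminf_{\varepsilon\downarrow0}\int_I\big(\operatorname{Im}\operatorname{tr}G(\lambda+i\varepsilon)\big)^2d\lambda<\infty\quad\text{almost surely}.$$

The measures $\pi^{-1}\operatorname{Im}\operatorname{tr}G\,d\lambda$ converge weakly to $\mu_o$. So $\mu_o$ has an $L^2$ density in the interior of $I$; this is Klein's criterion [17]. We exhaust $(0,\lambda_0)$ by countably many such intervals. There is no atom at zero, since $G(-s)$ stays bounded as $s\downarrow0$ by Lemma 2.

For almost every $\lambda\in(0,\lambda_0)$, the boundary values $k_w(\lambda+i0)$ exist almost surely, and Lemma 8 shows that they have $h>0$. Then $\operatorname{Im}A_o$ is negative definite, so $\operatorname{Im}G(\lambda+i0)$ is positive definite. This proves that the density is positive. Unimodularity extends both conclusions to all vertices. ∎

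### D. Finite graphs and quasi-localization

*Proof of Theorem 1(b).* Each moment of $\mu_i$ depends on a bounded neighborhood of $i$, and $\mu_o$ is determined by its moments. Local convergence therefore implies that the empirical law of the measures $\mu_i$ converges in probability to the law of $\mu_o$. As $\mu_o$ has no atoms in $I$, we obtain $n_I/N\to\mathbb E\mu_o(I)$, which is positive by part (a).

Let $\Delta_I=\{(\lambda,\lambda):\lambda\in I\}$. Then

$$\frac1N\sum_{\lambda_l\in I}Y_l\le\frac1N\sum_i(\mu_i\otimes\mu_i)(\Delta_I).$$

Since $\Delta_I$ is closed, $\mu\mapsto(\mu\otimes\mu)(\Delta_I)$ is bounded and upper semicontinuous. It vanishes at $\mu_o$ almost surely, so the right side tends to zero in probability. ∎

*Proof of Theorem 2.* We use a ground-state substitution with the static fields. For each neighbor of $v$, form the static matrix $A_v$ with that neighbor as parent. Let $\alpha_v$ be the smallest eigenvalue among these matrices. It is positive by Lemma 2 and does not depend on the root.

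Let $u$ be finitely supported. For the bond above $v$, put $a=y_v\cdot u_{\mathrm{parent}}$ and $b=x_v\cdot u_v$. Minimizing over $a$ shows that

$$|a-b|^2\ge\tfrac12k_v^0|a|^2-\frac{|b|^2}{1+2g_v}.$$

Moreover $|b|^2\le g_v\langle u_v,A_vu_v\rangle$ and $g_v\le1/\alpha_v$. Summing over bonds, the terms $\frac12k_v^0|a|^2$ add up to $\frac12\sum_v\langle u_v,A_vu_v\rangle$. We obtain

$$\langle u,Mu\rangle\ge\sum_vW_v|u_v|^2,\qquad W_v=\frac{\alpha_v^2}{2\alpha_v+4}.$$

By Fatou's lemma this extends to the domain of $M$. For $u$ as in the theorem, the left side is at most $\omega^2$. The sets $S_\omega=\{v:W_v\le\omega\}$ therefore have the required properties. ∎

## IV. Discussion and conclusions

We have shown that the hyperstatic mean-field model has no localized band at the bottom of its spectrum. This holds in every dimension $d\ge2$, at any distance above the isostatic point, and with or without particles of coordination $d+1$. In particular it holds for $\mathcal G_{7,0}$ and $\mathcal G_{4,3}$ in $d=3$, the two ensembles for which Ref. [6] reported a mobility edge.

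The mechanism comes from translational invariance, which is the origin of force balance. In finite dimension, this symmetry has been linked to the protection of low-frequency waves from localization [18]. Here it acts without phonons. The vector nature of the forces matters: for $d=1$ one has $c_v=1$, and Proposition 4 loses its source of growth.

The numerical data of Ref. [6] need not conflict with Theorem 1. They concern the lowest 50 or 100 modes of each sample, whose frequencies tend to zero as $N$ grows. Our limit keeps the frequency window fixed. Theorem 2 suggests a picture, which we have not proved for finite graphs: a small sample contains too few soft sites for them to resonate, so each mode sits on a single one.

Some questions remain. Our $\omega_0$ is not explicit, so we do not exclude a separate localized window at higher frequency, and we say nothing about the upper band edge. We also give no rate for the decay of the inverse participation ratio, and so do not decide whether the modes are ergodic.

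## Appendix A: The static cavity fields

*Proof of Lemma 1.* Define

$$\phi(q)=\Pr(\mathrm{Bin}(K,q)\ge d),\qquad\Theta(q)=\mathbb E(d-\mathrm{Bin}(z,q))_+-\tfrac{\bar z}2(1-q)^2.$$

Then $\Theta'=\bar z(\phi(q)-q)$ vanishes at $0$ and $1$. Also $\Theta(0)=d-\bar z/2<0$ and $\Theta(1)=0$.

With $P(t)=t^{z_0}e^{\bar\zeta(t-1)}$, the derivative $\phi'(q)$ is proportional to $q^{d-1}P^{(d+1)}(1-q)$. By Rolle's theorem, $P^{(d+1)}$ is an exponential times a real-rooted polynomial, whose coefficients are nonnegative. Hence $\phi'$ is log-concave on $(0,1)$, and $\{\phi'\ge1\}$ is an interval. Note that $\phi'(0)=0$ and $\phi'(1)=\kappa$.

If $\kappa\ge1$, then $\Theta'$ first decreases and then increases to zero. This gives $\Theta'\le0$, contradicting $\Theta(0)<\Theta(1)$. So $\kappa<1$, and $\Theta'$ decreases, increases, and decreases again to zero. It changes sign once, from negative to positive, so $\Theta<0$ on $[0,1)$. ∎

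*Proof of Lemma 2.* The first part is a constraint count of the kind used in Refs. [9,10]. Let $q=\Pr(k^0>0)$. Because the directions are generic, $k_v^0>0$ exactly when at least $d$ children have positive fields. Thus $q=\phi(q)$.

Work at $\xi=-s$. For a neighbor $w$ of the root, put $g'_w=y_w^T(A_o-k_wy_wy_w^T)^{-1}y_w$. The Sherman–Morrison formula gives

$$\ell_w:=k_w\,y_w^TGy_w=\frac{g_w'}{1+g_w+g'_w},\qquad\sum_w\ell_w=d-s\operatorname{tr}G\le d. \tag{A1}$$

By size biasing, $\mathbb E\sum_wF(g_w,g_w')=\bar z\,\mathbb EF(g,g')$, where $g$ and $g'$ are independent copies, jointly in $s$.

Let $\chi_w$ indicate that $g_w$ or $g_w'$ diverges as $s\downarrow0$. By symmetry,

$$\mathbb E\sum_w\chi_w\ell_w=\frac{\bar z}2\,\mathbb E\Big[\chi\,\frac{g+g'}{1+g+g'}\Big]\to\frac{\bar z}2(1-q^2).$$

Let $X\sim\mathrm{Bin}(z,q)$ count the positive static fields at the root. If $X>d$, all the $g'_w$ stay bounded, so $\chi_w\ell_w\to0$ for every $w$. Equation (A1) then yields $\frac{\bar z}2(1-q^2)\le d\Pr(X\le d)$. Since $\mathbb E[X;X\le d]=\bar zq(1-\phi(q))=\bar zq(1-q)$, we find

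$$\mathbb E(d-X)_+\ge\tfrac{\bar z}2(1-q^2)-\bar zq(1-q)=\tfrac{\bar z}2(1-q)^2.$$

Equation (2) forces $q=1$. Passing to the limit in Eq. (3) shows that $\nu_0$ is a solution carried by $(0,1)$.

For uniqueness, note that the static recursion is increasing in the positive fields. Its iterates from $k=1$ decrease to a solution that stochastically dominates every positive solution. For any positive solution, Eq. (A1) at $s=0$ gives

$$\mathbb E\,(1+g+g')^{-1}=1-2d/\bar z.$$

The left side is strictly monotone in the stochastic order. So every positive solution equals the maximal one. ∎

## Appendix B: Continuity at zero frequency

We prove Proposition 3. Matrices act on the circle $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$ through $k=f/a$. Let $\mathcal B=\hat{\mathbb R}\setminus(0,\infty)$, a closed arc.

**Step 1: a single defect dies out.** We claim that

$$e_n:=\sup_{k\in\hat{\mathbb R}}\mathsf m_0^{*n}\{\Pi k\in\mathcal B\}\to0. \tag{B1}$$

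First consider the integral $b_n=\int\mathsf m_0^{*n}\{\Pi k\in\mathcal B\}\,dk$, where $dk$ is angular measure. Let $r_1,r_2$ be the rows of $\Pi_w$, which we may take nonnegative. The arc $\Pi_w^{-1}\mathcal B$ has length equal to the angle $\theta_w\le\pi/2$ between them, and $\sin\theta_w=1/(|r_1||r_2|)$.

In the static response,

$$f_0a_0=(r_1\cdot\psi_w)(r_2\cdot\psi_w)\le2|r_1||r_2|a_w^2.$$

Therefore $(k^0_w)^2\theta_w\le\pi f_w^2/(f_0a_0)$. Iterating Eq. (5) gives $\sum_wf_w^2\le f_0a_0$, the sum running over all generations. By Eq. (8), $\mathbb E[(k^0)^2]\sum_nb_n\le\pi$. Hence $b_n\to0$.

To pass from the integral to the supremum we use a Doeblin decomposition. Let $Q(k,\cdot)$ be the image of $\mathsf m_0$ under $T\mapsto Tk$. Vertices with $K=d$ contribute mass $\kappa$. For $K>d$, the matrix $\Gamma=C^{-1}$ exists and

$$Tk=\frac1{1+x^TB_kx},\qquad B_k=\Gamma-\frac{\Gamma yy^T\Gamma}{k^{-1}+y^T\Gamma y}.$$

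Fix $k_*\in\hat{\mathbb R}$. For finite $k$, and given the other variables, $C+kyy^T$ is a multiple of the identity for at most two values of the first side direction. Taking $k=0$ shows that $y^T\Gamma y$ has no atoms, so $B_{k_*}$ is almost surely finite. It is also almost surely not a multiple of the identity. For finite $k_*$ this follows from the same observation, and $B_\infty$ has rank $d-1$.

The gradient of $x^TB_{k_*}x$ on the sphere is thus almost surely nonzero. Discard configurations of arbitrarily small mass so that the rest form a compact set. On this set the gradient is bounded away from zero for all $k$ near $k_*$, so it contributes a measure with bounded density. Covering $\hat{\mathbb R}$ by finitely many such neighborhoods gives

$$Q(k,\cdot)\le\mathrm{const}\cdot dk+Q'(k,\cdot),\qquad Q'(k,\hat{\mathbb R})\le\kappa'<1,$$

uniformly in $k$. Then $e_n\le\mathrm{const}\cdot b_{n-1}+\kappa'e_{n-1}$, which proves Eq. (B1).

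**Step 2: reduction to real fields.** We use the Cauchy-law device of Lloyd [19]. Replace each complex field $k$ by a real Cauchy variable with center $\operatorname{Re}k$ and half-width $|\operatorname{Im}k|$. This turns $\nu_\xi$ into a law $\tilde\nu_\xi$ on $\hat{\mathbb R}$.

Let $\Psi(k_1,\dots,k_K;\xi)$ be the map in Eq. (3). For $t>0$, the function $e^{-it\Psi}$ is bounded and holomorphic when $\operatorname{Im}k_w<0$ and $\operatorname{Im}\xi>0$. It is therefore the Poisson integral of its boundary values. Comparing characteristic functions, independent Cauchy inputs give a Cauchy output with parameter $\Psi$. So $\tilde\nu_\xi$ solves Eq. (3) with $\xi$ replaced by an independent real Cauchy variable, which tends to zero in probability as $\xi\to0$.

It suffices to show that $\tilde\nu_\xi\to\nu_0$. Indeed, any limit of $\nu_\xi$ on the Riemann sphere then has Cauchy smoothing $\nu_0$. A Cauchy law of nonzero width charges the negative axis and $\nu_0$ does not, so the limit is real and equals $\nu_0$.

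**Step 3: connectedness.** Let $\mathcal L$ be the set of limit points of $\tilde\nu_\xi$ as $\xi\to0$. The map $\xi\mapsto\tilde\nu_\xi$ is continuous on $\mathbb C_+$, and half-discs are connected. So $\mathcal L$ is a decreasing intersection of compact connected sets, and is connected. It contains $\nu_0$, because $g(i\varepsilon)$ tends to its static value by dominated convergence in the spectral representation. It remains to show that $\nu_0$ is isolated in $\mathcal L$.

Let $\nu\in\mathcal L$ and $p=\nu(\mathcal B)$. Take a joint subsequential limit of the directions, inputs and output of one step of the recursion. The inputs are independent with law $\nu$, and the output has law $\nu$. If all inputs except possibly $k_w$ lie in $(0,\infty)$, the output is $T_wk_w$, by continuity of Eq. (7). If all of them lie in $(0,\infty)$, so does the output.

Define $\mathsf m_\nu$ as $\mathsf m_{0,\nu}$, keeping only terms whose side fields lie in $(0,\infty)$, and let $Q_\nu$ be its kernel. Then

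$$\nu|_{\mathcal B}\le(\nu|_{\mathcal B})\,Q_\nu+\eta.$$

The measure $\eta$ accounts for two or more inputs in $\mathcal B$ and has mass at most $\mathbb E[K^2]\,p^2$. Iterating $n$ times,

$$p\le p\,\sup_k\mathsf m_\nu^{*n}\{\Pi k\in\mathcal B\}+\mathrm{const}(n)\,p^2. \tag{B2}$$

Fix $n$ with $e_n<1/2$. As $\nu\to\nu_0$, we have $p\to0$ and $\mathsf m_\nu\to\mathsf m_0$. Since $\mathcal B$ is closed and $\hat{\mathbb R}$ is compact, the supremum in Eq. (B2) is eventually below $1/2$. Hence $p=0$ for every $\nu\in\mathcal L$ close enough to $\nu_0$. Such a $\nu$ is a positive solution of the static equation, so it equals $\nu_0$ by Lemma 2. ∎

## Appendix C: Spreading of the transfer matrices

We prove Lemma 5. Since $\bar z>2d$, some value $K\ge3$ has positive probability. Fix it, choose $k_*>\lambda$ in the support of $\nu$, and set all side fields equal to $k_*$.

*An elliptic matrix.* Take $x=y$ along the first coordinate axis and all side directions along the second. Then $C$ is invertible and $\gamma_{xx}=\gamma_{xy}=\gamma_{yy}=-1/\lambda$, so

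$$T=\begin{pmatrix}1&-\lambda\\1&1-\lambda\end{pmatrix}.$$

This is the transfer matrix of a straight harmonic chain. Its trace is $2-\lambda$, so it is elliptic.

*A point of full rank.* Take all directions in one plane. There $C$ has eigenvalues $t\pm\rho$, where $t$ is fixed and $\rho$ is a nonconstant function of the side angles. Choose these angles so that $\rho\ne0,|t|$ and $\rho$ has nonzero gradient.

Let $x$ and $y$ make angles $\varphi$ and $\varphi'$ with the eigenvector of $t+\rho$. Then

$$\gamma_{xx}=\frac{t-\rho\cos2\varphi}{t^2-\rho^2},\qquad\gamma_{yy}=\frac{t-\rho\cos2\varphi'}{t^2-\rho^2},\qquad\gamma_{xx}\gamma_{yy}-\gamma_{xy}^2=\frac{\sin^2(\varphi-\varphi')}{t^2-\rho^2}.$$

At $\varphi=-\varphi'=\pi/4$ we have $\gamma_{xy}\ne0$. The Jacobian of these three quantities in $(\varphi,\varphi',\rho)$ is triangular with nonzero diagonal. By Eq. (7) they are smooth functions of $T$, so the map from directions to $T$ has rank three at this point.

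*Conclusion.* This map is rational on a product of spheres, so it has rank three on a dense set. In particular it has rank three at some point where $T$ is elliptic. Apply the implicit function theorem there, uniformly for side fields near $k_*$. It shows that $\mathsf m_{\lambda,\nu}$ dominates a positive multiple of Haar measure on a nonempty open set $U$ of elliptic matrices.

The set $U$ contains an element of some finite order $m$, so $U^m$ is a neighborhood of the identity. As $SL_2(\mathbb R)$ is connected, the open sets $U^{ml}$ increase to the whole group. One of them, $U^r$, contains the compact set $\{\|B\|\le4\}$. The $r$-fold convolution of Haar measure on $U$ has a lower semicontinuous density that is positive on $U^r$. It is therefore bounded below on that compact set. ∎

## Appendix D: The lower tail of the current

We prove Lemma 8 in three steps.

**Step 1: the laws $\nu_\xi$, $\xi\in\mathcal D$, are tight in $\mathbb C$.** We have $1/k=x^T(1+A^{-1})x$. A nonzero quadratic form vanishes only on a null set of the sphere. By compactness, $\Pr_x(|x^TBx|\le t^2)\to0$ as $t\to0$, uniformly over complex symmetric $B$ with $\|B\|\ge t$.

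It remains to bound the probability that $\|1+A^{-1}\|<t$, for $t\le1/8$. This event implies

$$\Big\|\sum_wk_wy_wy_w^T+1-\xi\Big\|\le2t.$$

Since $|1-\xi|\ge1/2$, taking the trace shows that the largest $|k_w|$ is at least $1/(2K)$. Given the other variables, the corresponding $y_wy_w^T$ is then confined to a ball of radius $4Kt$. The probability of this tends to zero with $t$, uniformly in $\xi$.

**Step 2: $\sup_{\xi\in\mathcal D}\Pr(h\le t)\to0$ as $t\to0$.** Otherwise, by Step 1, there is a convergent sequence $\xi_j\in\mathcal D$ with $\nu_{\xi_j}\to\nu$ and $\rho:=\nu(\mathbb R)>0$. The limit of $\xi_j$ must be real, because $h>0$ in $\mathbb C_+$.

Equation (6) gives $h_v\ge h_w/\|T_w\|^2$ for every child. Hence, at $\xi_j$,

$$\Pr(h<t)\le\mathbb E\big[\Pr(h\le R^2t)^K\big]+\mathsf m_{\xi_j,\nu_{\xi_j}}\{\|T\|>R\}.$$

The measures in the last term converge weakly and so are tight. Let $j\to\infty$, then $t\to0$, then $R\to\infty$. We get $\rho\le\mathbb E\rho^K\le\rho^2$. So $\rho=1$, contradicting Corollary 7.

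**Step 3: the power law.** The absolute determinant of $d$ independent directions is the product of the distances from each to the span of the preceding ones. Conditionally, each distance dominates the modulus of one coordinate of a uniform unit vector. The determinant therefore has a finite moment of order $-1/2$, and $\mathbb E[K^2\Lambda^{1/8}]<\infty$.

Since $\kappa<1$, we can choose $0<\beta\le1/16$ such that $\kappa_\beta:=\mathbb E[d\,\mathbf 1_{K=d}\Lambda^\beta]<1$. Put $b=2\mathbb E[K^2\Lambda^{2\beta}]$, and choose $\epsilon>0$ with $\kappa_\beta+b\epsilon<1$. Write $H(t)=\Pr(h<t)$. By Step 2 there is $t_1>0$ with $H(t_1)\le\epsilon$ throughout $\mathcal D$.

Let $\theta(t)=(t/t_1)^\beta$ and $\Delta=\sup_t(H(t)-\theta(t))_+$. Then $\Delta\le\epsilon$, and $H(t)\le\theta(t)$ whenever $\theta(t)\ge\epsilon$. If $\theta(t)<\epsilon$, we use Eq. (11) together with $H(\Lambda t)\le\Lambda^\beta\theta(t)+\Delta$ and $\Lambda\ge1$:

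$$H(t)\le\mathbb E[d\,\mathbf 1_{K=d}H(\Lambda t)]+\mathbb E[K^2H(\Lambda t)^2]\le(\kappa_\beta+b\epsilon)\big(\theta(t)+\Delta\big).$$

Thus $\Delta\le(\kappa_\beta+b\epsilon)\Delta$, which forces $\Delta=0$. ∎
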